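\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{An elementary proof of the Central Limit Theorem for Wasserstein type costs on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berthet, Fort and Klein proved that the empirical Wasserstein cost between two possibly dependent real samples is asymptotically normal around the true cost. We give a short proof whose only probabilistic limit theorems are the classical central limit theorem and the Glivenko--Cantelli theorem. It needs fewer hypotheses: regular variation, tail regularity of the densities and separation of the tails are all dropped. Their additional assertion on trimmed estimators is false as stated, and we prove its correct form.\\
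\textit{Keywords:} Central limit theorem, Wasserstein costs, order statistics, dependent samples.\\
\textit{MSC Classification:} 62G30, 62G20, 60F05.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

To estimate the cost of transporting one law on $\R$ to another, one sorts a sample from each and averages the costs of the matched pairs. Confidence intervals then call for a central limit theorem (CLT) centered at the true cost. Berthet, Fort and Klein \cite[Theorem 14]{BFK} proved such a theorem for unbounded laws, for costs that may grow faster than any power, and for arbitrary dependence between the paired observations. (We refer throughout to the arXiv text of \cite{BFK}.) Their proof cuts each half of the quantile range into four zones. It combines estimates on extremes, a weighted law of the iterated logarithm, the Bahadur--Kiefer theorem, a strong approximation of the bivariate empirical process and the calculus of regular variation. Our purpose is to prove the theorem without any of these.

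Several other results are close to it. Berthet and Fort \cite{BF} extend the method of \cite{BFK} to laws with close or equal tails. For $|x-y|^p$ and independent samples, del Barrio, Gordaliza and Loubes \cite{dBGL} prove a CLT centered at the expectation of the estimator, then remove the bias under further conditions on the densities. These conditions are relaxed in \cite{RdBL}. CLTs centered at the expectation hold in any dimension \cite{dBL,dBGSL}, and an approach through Donsker classes is developed in \cite{HKSM}; see the survey \cite{Survey}. Earlier, Babu, Bai, Choi and Mangalam \cite{BBCM} linearized averages of a function of matched order statistics, under conditions involving its second derivatives. Apart from the method of \cite{BFK,BF}, we know of no argument that covers the whole theorem.

\subsection{Setting}

A \emph{cost} is a Borel function $c:\R^2\to[0,\infty)$ such that $c(x,x)=0$ and
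\[
(\mathcal P)\qquad c(x',y')-c(x,y')\leqslant c(x',y)-c(x,y)\qquad\text{for } x\leqslant x',\ y\leqslant y'.
\]
These are standing assumptions in \cite{BFK} as well. For distribution functions $F,G$ with quantile functions $F^{-1},G^{-1}$, put
\begin{equation}\label{Wc}
W_c(F,G)=\int_0^1c(F^{-1}(u),G^{-1}(u))\,du .
\end{equation}
This is the formula of \cite{CSS} for the optimal transport cost under $(\mathcal P)$, and we take it as a definition.

Let $(X_i,Y_i)$, $i\geqslant1$, be independent copies of a pair $(X,Y)$ with joint law $\Pi$ and marginal distribution functions $F,G$. The empirical distribution functions $\F_n,\G_n$ give the estimator
\[
W_c(\F_n,\G_n)=\frac1n\sum_{i=1}^nc(X_{(i)},Y_{(i)}).
\]
Given a sequence $\varepsilon_n\in[0,1/2)$, the trimmed cost $W_{c,n}$ is the integral \eqref{Wc} restricted to $[\varepsilon_n,1-\varepsilon_n]$.

\subsection{Overview of the paper}

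\noindent\textbf{Organization.} Section \ref{sec:hyp} lists the hypotheses and Section \ref{sec:main} the results, on which Section \ref{sec:concl} comments. The proof is in Section \ref{sec:proof}. The Appendix proves a classical inequality and checks that the hypotheses of \cite{BFK} imply ours. No result of \cite{BFK} is used.\smallskip

\noindent\textbf{About the assumptions.} We need continuous positive densities, a cost that is $\mathcal C^1$ near the curve $(F^{-1},G^{-1})$, and one convergent integral for each tail. No bound on any derivative is assumed.\smallskip

\noindent\textbf{Method.} In quantile coordinates we write the cost as a constant plus $A(s)+B(t)+R(s,t)$, where $R$ vanishes to first order on the diagonal. Sorting has no effect on the additive part, which therefore gives an exact sum of i.i.d.\ variables. Near the diagonal, $|R(s,t)|$ is at most $|L(s)-L(t)|$ for a small monotone function $L$. In the bulk this is uniform continuity of the gradient. In the tails it follows from $(\mathcal P)$, and this is the key observation (Lemma \ref{tails}). The remainder is thus bounded by a weighted $L^1$ distance between distribution functions, whose mean is controlled by the variance of a binomial law.

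Two ingredients are borrowed. The functions $A,B$ are the Kantorovich potentials in the quantile scale; linearizing by potentials is the idea of \cite{dBL,dBGL}, and a linear representation of the same kind is given in \cite{BBCM}. Lemma \ref{L1} is the classical bound on the mean of the empirical $W_1$ distance \cite{dBGM,BL}; see also \cite{BK}. In addition, Lemma \ref{tails} plays for general costs the role of the known bound of $W_p^p(F,G)$ by a multiple of $\int|x|^{p-1}|F(x)-G(x)|\,dx$, for which see \cite{BL}.

\section{Notation and assumptions}\label{sec:hyp}

\subsection{Notation}

Let $f,g$ be the densities of $X,Y$, and set $h_X=f\circ F^{-1}$, $h_Y=g\circ G^{-1}$. Put $U=F(X)$, $V=G(Y)$, and likewise $U_i,V_i$. These variables are uniform on $(0,1)$, and we write $\Pi(u,v)=\Prob(U\leqslant u,V\leqslant v)$. Let $\nabla(u)$ be the gradient of $c$ at $(F^{-1}(u),G^{-1}(u))$, seen as a row vector, and
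\[
\Sigma(u,v)=\begin{pmatrix}
\dfrac{\min(u,v)-uv}{h_X(u)h_X(v)}&\dfrac{\Pi(u,v)-uv}{h_X(u)h_Y(v)}\\[3mm]
\dfrac{\Pi(v,u)-uv}{h_Y(u)h_X(v)}&\dfrac{\min(u,v)-uv}{h_Y(u)h_Y(v)}
\end{pmatrix}.
\]
The cost in quantile coordinates and its partial derivatives on the diagonal are
\[
\Gamma(s,t)=c(F^{-1}(s),G^{-1}(t)),\qquad a(u)=\partial_1\Gamma(u,u),\qquad b(u)=\partial_2\Gamma(u,u).
\]
Thus $\nabla(u)=(a(u)h_X(u),\,b(u)h_Y(u))$. Finally, with $\chi_u(s)=u-\one_{s\leqslant u}$, let
\begin{equation}\label{AB}
A(s)=\int_0^1a(u)\chi_u(s)\,du,\qquad B(t)=\int_0^1b(u)\chi_u(t)\,du .
\end{equation}
The convergence of these integrals is proved in Section \ref{sec:var}.

\subsection{Assumptions}

\subsubsection{Conditions $(A)$}

\begin{itemize}
\item[$(A1)$] Each of $X,Y$ takes its values in an open interval on which its density is continuous and positive.
\item[$(A2)$] $c$ is $\mathcal C^1$ on an open set containing $\{(F^{-1}(u),G^{-1}(u)):0<u<1\}$.
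\item[$(A3)$] For some $z$ with $F(z)<1$ and $G(z)<1$, the function
\[
u\longmapsto\frac{c(F^{-1}(u),z)+c(z,G^{-1}(u))}{\sqrt{1-u}}
\]
is integrable near $u=1$. The same holds, possibly with another $z$, for the reflected triple $(c(-x,-y),-X,-Y)$.
\end{itemize}
By $(A1)$ and $(A2)$, $\Gamma$ is $\mathcal C^1$ near the diagonal of $(0,1)^2$, so $a$ and $b$ are continuous. Condition $(A3)$ is a moment condition. Indeed, if $Z\geqslant0$ is nondecreasing on $(0,1)$, each set $\{Z>t\}$ is an interval ending at $1$, and Tonelli's theorem gives
\begin{equation}\label{layer}
\int_0^1\frac{Z(u)}{2\sqrt{1-u}}\,du=\int_0^\infty\sqrt{\Prob(Z(U)>t)}\,dt .
\end{equation}

\subsubsection{Conditions $(FG)$, $(C)$ and $(CFG)$}

We recall the hypotheses of \cite{BFK}. The densities are positive on $\R$. There are constants $m>\max(0,F^{-1}(1/2),G^{-1}(1/2))$ and $0<\tau_1<\tau_0$ for which the following hold, where $\bar u=\max(F(m),G(m))$ and $\psi_X=-\log(1-F)$.
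\begin{description}
\item[$(FG1)$] $F$ and $G$ are $\mathcal C^2$ on $[0,\infty)$.
\item[$(FG2)$] $(1-u)|(\log h)'(u)|$ is bounded on $(\bar u,1)$ for $h=h_X,h_Y$.
\item[$(FG3)$] $\frac{1-u}{F^{-1}(u)h_X(u)}$ and $\frac{1-u}{G^{-1}(u)h_Y(u)}$ are bounded on $(\bar u,1)$.
\item[$(FG4)$] $F^{-1}(u)-G^{-1}(u)\geqslant\tau_0$ for $u\geqslant\bar u$.
\item[$(C1)$] $c$ is $\mathcal C^1$ on (a neighborhood of) $([-m,m]\times\R)\cup(\R\times[-m,m])$.
\item[$(C2)$] For $x,y>m$, $c(x,y)=\rho(|x-y|)$ with $\rho=e^l$. On $(\tau_1,\infty)$ the function $l$ is $\mathcal C^2$, increases to infinity and has a monotone second derivative. Moreover $xl'(x)/l(x)\to\gamma\geqslant0$ as $x\to\infty$, and $xl'(x)\geqslant1$ if $\gamma=0$.
\item[$(C3)$] The Lipschitz constant of $c$ on $\{(x,y)\in[-m,m]^2:|x-y|\leqslant\tau\}$ tends to $0$ with $\tau$.
\item[$(CFG)$] $(\psi_X\circ l^{-1})'(x)\geqslant2+2\theta/x$ for $x\geqslant l(\tau_1)$ and some $\theta>1+\theta_1$. Here $\theta_1=1$ if $\gamma>0$, and $\theta_1=\limsup_{x\to\infty}\frac{\log(xl'(x))}{\log l(x)}\in[0,1]$ if $\gamma=0$.
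\end{description}
The same is required of the reflected triple, with possibly another $\rho$. In each tail the roles of $X$ and $Y$ may be exchanged.

\begin{proposition}\label{implies}
Conditions $(FG)$, $(C)$ and $(CFG)$ imply conditions $(A)$.
\end{proposition}

The verification is in Section \ref{sec:check}. It uses neither $(FG2)$ nor $(FG3)$, and it needs only $\theta>1$.

\section{Statement of the results}\label{sec:main}

\subsection{The central limit theorem}

\begin{theorem}\label{main}
Assume $(A)$; in particular, it is enough to assume $(FG)$, $(C)$ and $(CFG)$. Then $W_c(F,G)$ is finite, $A(U)$ and $B(V)$ are centered and square integrable, and
\begin{equation}\label{linear}
\sqrt n\,\big(W_c(\F_n,\G_n)-W_c(F,G)\big)=\frac1{\sqrt n}\sum_{i=1}^n\big(A(U_i)+B(V_i)\big)+r_n,
\end{equation}
where $r_n\to0$ in probability. The left-hand side converges in law to $\mathcal N(0,\sigma^2(\Pi,c))$, with
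\begin{equation}\label{variance}
\sigma^2(\Pi,c)=\operatorname{Var}\big(A(U)+B(V)\big)=\int_0^1\!\!\int_0^1\nabla(u)\Sigma(u,v)\nabla(v)^{\top}du\,dv<\infty .
\end{equation}
\end{theorem}

For power costs $(A2)$ is automatic, and $(A3)$ follows from \eqref{layer} applied to $Z=\max(F^{-1},0)^p$ and its analogues. This gives the following statement.

\begin{corollary}
Let $c(x,y)=|x-y|^p$ with $p>1$, and assume $(A1)$. The conclusions of Theorem \ref{main} hold as soon as
\[
\int_0^\infty\Big(\sqrt{\Prob(|X|^p>t)}+\sqrt{\Prob(|Y|^p>t)}\Big)\,dt<\infty,
\]
for instance if $X$ and $Y$ have a finite moment of some order larger than $2p$.
\end{corollary}

\subsection{The trimmed estimator}

\begin{theorem}\label{trim}
Assume $(A)$. For every sequence $\varepsilon_n\to0$ in $[0,1/2)$,
\[
\sqrt n\,\big(W_{c,n}(\F_n,\G_n)-W_{c,n}(F,G)\big)\longrightarrow\mathcal N(0,\sigma^2(\Pi,c))\quad\text{in law}.
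\]
The centering $W_{c,n}(F,G)$ can be replaced by $W_c(F,G)$ if and only if
\[
d_n:=\sqrt n\,\big(W_c(F,G)-W_{c,n}(F,G)\big)\longrightarrow0 .
\]
This is the case whenever $n\varepsilon_n$ is bounded.
\end{theorem}

\begin{remark}
The last assertion of \cite[Theorem 14]{BFK} uses the centering $W_c(F,G)$ for every sequence $\varepsilon_n\to0$. In that form it is false. Under $(C2)$ and $(FG4)$ we have $\Gamma(u,u)\geqslant\rho(\tau_0)>0$ for $u>\bar u$, so $d_n\geqslant\rho(\tau_0)\sqrt n\,\varepsilon_n$ for large $n$. With $\varepsilon_n=n^{-1/4}$, the quantity $\sqrt n\,(W_{c,n}(\F_n,\G_n)-W_c(F,G))$ therefore tends to $-\infty$ in probability. Theorem \ref{trim} proves the assertion for exactly those sequences for which it is true.
\end{remark}

\section{Conclusion}\label{sec:concl}

Property $(\mathcal P)$ is usually invoked only to identify the optimal coupling. It also bounds the oscillation of the cost by increments of a monotone function no larger than the cost to a fixed point allows. This is why a moment condition can replace all tail estimates on derivatives.

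We do not claim that $(A3)$ is necessary. The case $F=G$ is allowed, but then $\sigma^2(\Pi,c)=0$, and the argument says nothing about the finer limits found in \cite{BF}. The cost $|x-y|$ satisfies $(A2)$ only when the two quantile functions never meet.

\section{Proofs}\label{sec:proof}

\subsection{Two lemmas}

Let $p_n(u)=U_{(\lceil nu\rceil)}$ and $q_n(u)=V_{(\lceil nu\rceil)}$ be the empirical quantile functions of the two uniform samples. Then $c(\F_n^{-1}(u),\G_n^{-1}(u))=\Gamma(p_n(u),q_n(u))$. For a nondecreasing function $M:(0,1)\to\R$, put
\begin{align*}
J(M)&=\int_{(0,1)}\sqrt{v(1-v)}\,dM(v),\\
\Delta_n(M)&=\sqrt n\int_0^1\Big(|M(p_n(u))-M(u)|+|M(q_n(u))-M(u)|\Big)\,du .
\end{align*}
The first lemma is classical, and we recall its proof in Section \ref{sec:L1}. It involves one sample at a time, so the joint law plays no role.

\begin{lemma}\label{L1}
For every nondecreasing $M$ and every $n$, $\E\,\Delta_n(M)\leqslant2J(M)$.
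\end{lemma}

The second lemma is all that we need to know about the tails.

\begin{lemma}\label{tails}
Assume $(A)$ and let $\kappa>0$. There are $\eta\in(0,1/2)$ and a nondecreasing $M$ with $J(M)\leqslant\kappa$ such that
\begin{equation}\label{osc}
\sup_{[s,t]^2}\Gamma-\inf_{[s,t]^2}\Gamma\leqslant M(t)-M(s)
\end{equation}
whenever $[s,t]$ lies in one of the tails $(0,\eta]$ and $[1-\eta,1)$. Moreover $|a|\leqslant M'$ and $|b|\leqslant M'$ almost everywhere on these tails.
\end{lemma}

\begin{proof}
Take $z$ from $(A3)$. On $[z,\infty)^2$ write
\[
c=K-H,\qquad K(x,y)=c(x,z)+c(z,y).
\]
We claim that $K$ and $H$ are nondecreasing in each variable. For $z\leqslant x\leqslant x'$ and $y\geqslant z$, property $(\mathcal P)$ gives
\[
c(x',y)-c(x,y)\leqslant c(x',z)-c(x,z)=K(x',y)-K(x,y).
\]
So $H$ is nondecreasing in $x$. For $y=x$ the left-hand side equals $c(x',x)\geqslant0$, so $c(\cdot,z)$ is nondecreasing, and hence so is $K$ in $x$. The second variable is treated in the same way. Since $H(z,z)=0$ and $c\geqslant0$, we also have $0\leqslant H\leqslant K$.

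Let $\eta\in(0,1/2)$ satisfy $1-\eta>\max(F(z),G(z))$, and define
\[
M_+(u)=(K+H)(F^{-1}(u),G^{-1}(u))\ \text{ if }u\geqslant1-\eta,\qquad M_+(u)=0\ \text{ otherwise}.
\]
This function is nondecreasing. On a rectangle, both $K$ and $H$ are smallest at the lower left corner and largest at the upper right corner. The oscillation of $K-H$ is at most the sum of their oscillations, so \eqref{osc} holds on $[1-\eta,1)$ with $M_+$. By Tonelli's theorem and $H\leqslant K$,
\begin{align*}
J(M_+)\leqslant\int_{(0,1)}\sqrt{1-v}\,dM_+(v)&=\int_0^1\frac{M_+(u)}{2\sqrt{1-u}}\,du\\
&\leqslant\int_{1-\eta}^1\frac{K(F^{-1}(u),G^{-1}(u))}{\sqrt{1-u}}\,du .
\end{align*}
By $(A3)$ this is at most $\kappa/2$ for all small $\eta$.

Reflection replaces $\Gamma(s,t)$ by $\Gamma(1-s,1-t)$. If $M_-$ is the function built in the same way from the reflected triple, then for small $\eta$ the function $M(u)=M_+(u)-M_-(1-u)$ satisfies $J(M)\leqslant\kappa$ and \eqref{osc} on both tails.

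Finally, inside a tail \eqref{osc} gives $|\Gamma(u+h,u)-\Gamma(u,u)|\leqslant M(u+h)-M(u)$ for small $h>0$. Hence $|a|\leqslant M'$ wherever the monotone function $M$ is differentiable, that is, almost everywhere. The same holds for $b$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The limiting variance}\label{sec:var}

The functions $a,b$ are continuous on $(0,1)$, and $M'(u)\,du\leqslant dM(u)$ for any nondecreasing $M$. Lemma \ref{tails} therefore yields
\begin{equation}\label{integrable}
\int_0^1\big(|a(u)|+|b(u)|\big)\sqrt{u(1-u)}\,du<\infty .
\end{equation}
In particular the integrals \eqref{AB} converge. From
\[
A(s)=\int_0^su\,a(u)\,du-\int_s^1(1-u)\,a(u)\,du
\]
we get $A'=a$, and similarly $B'=b$.

The variables $\chi_u(U)$ and $\chi_u(V)$ are centered, with $L^2$ norm $\sqrt{u(1-u)}$. By \eqref{integrable} and the Cauchy--Schwarz inequality, Fubini's theorem applies to the first and second moments of $A(U)$ and $B(V)$. These two variables are thus centered and square integrable, and \eqref{variance} follows from
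\begin{align*}
\E[\chi_u(U)\chi_v(U)]=\E[\chi_u(V)\chi_v(V)]&=\min(u,v)-uv,\\
\E[\chi_u(U)\chi_v(V)]&=\Pi(u,v)-uv .
\end{align*}

\subsubsection{The weak convergence}

\noindent\textbf{Step 1: An exact decomposition.} The function $\Gamma(u,u)-A(u)-B(u)$ has derivative zero, so it is constant. Integrating over $(0,1)$ shows that the constant is $W_c(F,G)$, which is therefore finite. Hence
\begin{equation}\label{R}
R(s,t):=\Gamma(s,t)-W_c(F,G)-A(s)-B(t)=\Gamma(s,t)-\Gamma(t,t)-\int_t^sa(v)\,dv .
\end{equation}
Since $\sum_iA(U_{(i)})=\sum_iA(U_i)$ and $\sum_iB(V_{(i)})=\sum_iB(V_i)$, identity \eqref{linear} holds with
\[
r_n=\sqrt n\int_0^1R(p_n(u),q_n(u))\,du .
\]

\noindent\textbf{Step 2: A deterministic bound on $R$.} Fix $\kappa>0$, take $\eta$ and $M$ from Lemma \ref{tails}, and let $I=[\eta/2,1-\eta/2]$. By compactness there is $\delta\in(0,\eta/2)$ such that $\Gamma$ is $\mathcal C^1$ near the set $\{(v,t)\in I^2:|v-t|\leqslant\delta\}$ and $|\partial_1\Gamma(v,t)-a(v)|\leqslant\kappa$ on that set.

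Let $|s-t|\leqslant\delta$. If both $s$ and $t$ belong to $I$, then \eqref{R} gives
\[
|R(s,t)|=\Big|\int_t^s\big(\partial_1\Gamma(v,t)-a(v)\big)\,dv\Big|\leqslant\kappa|s-t| .
\]
Otherwise $s$ and $t$ lie in the same tail, and \eqref{R} and Lemma \ref{tails} give $|R(s,t)|\leqslant2|M(s)-M(t)|$. So the nondecreasing function $L(u)=\kappa u+2M(u)$ satisfies $J(L)\leqslant3\kappa$ and
\begin{equation}\label{RL}
|R(s,t)|\leqslant|L(s)-L(t)|\qquad\text{whenever }|s-t|\leqslant\delta .
\end{equation}

\noindent\textbf{Step 3: Conclusion.} By the Glivenko--Cantelli theorem, the event
\[
\Omega_n=\Big\{\sup_u|p_n(u)-u|+\sup_u|q_n(u)-u|\leqslant\delta\Big\}
\]
has probability tending to $1$. On $\Omega_n$, \eqref{RL} and the triangle inequality give $|r_n|\leqslant\Delta_n(L)$. By Markov's inequality and Lemma \ref{L1}, for every $\lambda>0$,
\[
\limsup_{n\to\infty}\Prob(|r_n|>\lambda)\leqslant\frac{2J(L)}\lambda\leqslant\frac{6\kappa}\lambda .
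\]
As $\kappa$ is arbitrary, $r_n\to0$ in probability. The classical CLT, applied to the sum in \eqref{linear}, completes the proof.\qed

\subsection{Proof of Theorem \ref{trim}}

The centered untrimmed and trimmed statistics differ by
\[
r_n'=\sqrt n\int_{(0,\varepsilon_n)\cup(1-\varepsilon_n,1)}\big(\Gamma(p_n(u),q_n(u))-\Gamma(u,u)\big)\,du .
\]
Keep $\kappa,\eta,M,\Omega_n$ as above, and let $n$ be so large that $\varepsilon_n\leqslant\eta/2$. On $\Omega_n$, for $u$ in the domain of integration, the three points $u,p_n(u),q_n(u)$ lie in the same tail. Applying \eqref{osc} to the interval they span gives $|r_n'|\leqslant\Delta_n(M)$. As in Step 3, $r_n'\to0$ in probability. This proves the first assertion.

Changing the centering shifts the statistic by the deterministic amount $-d_n$, which preserves the limit law if and only if $d_n\to0$. Lastly, since $c\leqslant K$ on $[z,\infty)^2$, the right tail contributes to $d_n$ at most
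\[
\sqrt{n\varepsilon_n}\int_{1-\varepsilon_n}^1\frac{K(F^{-1}(u),G^{-1}(u))}{\sqrt{1-u}}\,du
\]
for large $n$. By $(A3)$ this tends to $0$ if $n\varepsilon_n$ is bounded. The left tail is handled by reflection.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{L1}}\label{sec:L1}

We may take $M$ left-continuous. This changes it only on a countable set, which almost surely contains no $U_i$ and no $V_i$. Then
\[
|M(s)-M(u)|=\int_{(0,1)}|\one_{s\leqslant v}-\one_{u\leqslant v}|\,dM(v).
\]
Let $\mathbb U_n$ be the empirical distribution function of $U_1,\dots,U_n$. Since $p_n(u)\leqslant v$ if and only if $u\leqslant\mathbb U_n(v)$, Tonelli's theorem gives
\[
\int_0^1|M(p_n(u))-M(u)|\,du=\int_{(0,1)}|\mathbb U_n(v)-v|\,dM(v).
\]
The variable $n\mathbb U_n(v)$ is binomial, so $\E|\mathbb U_n(v)-v|\leqslant\sqrt{v(1-v)/n}$. The same computation applies to $q_n$.\qed

\subsection{Complements on assumptions: proof of Proposition \ref{implies}}\label{sec:check}

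The densities are positive on $\R$, and continuous by $(FG1)$ and its reflection. This is $(A1)$. Conditions $(A)$ are unchanged by reflection and by exchanging the two coordinates. It therefore suffices to check $(A2)$ for $u\geqslant1/2$ and $(A3)$ for the right tail.\smallskip

\noindent\textbf{Condition $(A2)$.} By the reflected hypotheses, both medians exceed $-m$. If $1/2\leqslant u\leqslant\bar u$, the smaller of $F^{-1}(u)$ and $G^{-1}(u)$ thus lies in $(-m,m]$, and $(C1)$ applies. If $u>\bar u$, both exceed $m$ and by $(FG4)$ they differ by more than $\tau_1$. Near such a point $c(x,y)=e^{l(x-y)}$ is $\mathcal C^1$ by $(C2)$.\smallskip

\noindent\textbf{Condition $(A3)$.} Take $z=m+1$ and $Z(u)=\rho(\max(F^{-1}(u),\tau_0))$. For $u$ close to $1$ we have $F^{-1}(u)\geqslant G^{-1}(u)>z+\tau_0$, so that
\[
c(F^{-1}(u),z)+c(z,G^{-1}(u))=\rho(F^{-1}(u)-z)+\rho(G^{-1}(u)-z)\leqslant2Z(u).
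\]
Integrating $(CFG)$ gives $\psi_X\circ l^{-1}(x)\geqslant2x+2\theta\log x-C$ for some constant $C$ and all large $x$. Hence, for large $t$,
\[
\Prob(Z(U)>t)=\exp\big(-\psi_X\circ l^{-1}(\log t)\big)\leqslant\frac{e^C}{t^2(\log t)^{2\theta}} .
\]
Since $\theta>1$, the integrals in \eqref{layer} are finite, which proves $(A3)$.\qed

\begin{remark}
The proposition remains true if $(C1)$ is required only off the diagonal $x=y$. By $(FG4)$, the curve $(F^{-1},G^{-1})$ can meet the diagonal only inside $(-m,m)^2$. At such a point, $(C3)$ shows that the gradient of $c$ exists, vanishes and is continuous.
\end{remark}

\end{document}
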